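\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}

\title{Short Kloosterman sums in residue rings:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Bourgain and Garaev for an arbitrary
modulus: the bound for the additive energies of the reciprocals of an initial
interval, and the bound for very short Kloosterman sums. Both are obtained in a
slightly stronger form. We use no geometry of numbers, sum-product estimates,
smooth number estimates or Weil bound. The only arithmetic facts quoted are the
elementary prime number estimates of Chebyshev and Mertens.
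\end{abstract}

\section{Introduction}

Let $m\ge 3$ be an integer and put $e_m(z)=e^{2\pi iz/m}$. We write $x^*$ for
the inverse of $x$ modulo $m$. Whenever $x^*$ occurs in a sum or a congruence,
$x$ is restricted to integers coprime to $m$. The letter $p$ denotes a prime,
$\cP$ is the set of primes, and $k,l$ are positive integers. For a finite set
$A$ of positive integers, $J_{2k}(A)$ counts the solutions of
$$
x_1^*+\ldots+x_k^*\equiv x_{k+1}^*+\ldots+x_{2k}^*\pmod m,\qquad x_i\in A.
$$

Bourgain and Garaev~\cite{BG2} estimated $J_{2k}(A)$ for an interval $A=[1,N]$
of integers. They also proved that there is cancellation in
$\sum_{n\le N}e_m(an^*)$ when $N$ is an arbitrarily small fixed power of $m$.
Our purpose is to prove these results, together with all the lemmas they need,
in a simpler way.

\section{Statement of results}

The first two statements concern the congruence.

\begin{theorem}
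\label{thm:energy}
For all $N\ge 2$ and $k\ge 1$,
$$
J_{2k}([1,N])\le 3^{4k^3}(1+\log N)^{k(2k+1)}
\Bigl(\frac{kN^{2k-1}}{m}+1\Bigr)N^k.
$$
\end{theorem}

Since $k(2k+1)\le 4k^2$, $1+\log N\le 3\log N$ and
$k\,3^{4k^3+4k^2}<(2k)^{90k^3}$, this contains the bound
of~\cite[Theorem~1]{BG2}, namely
$$
J_{2k}([1,N])<(2k)^{90k^3}(\log N)^{4k^2}\Bigl(\frac{N^{2k-1}}{m}+1\Bigr)N^k.
$$
For prime variables we recover~\cite[Theorem~2]{BG2}.

\begin{theorem}
\label{thm:primes}
For all $N\ge 2$ and $k\ge 1$,
$$
J_{2k}([1,N]\cap\cP)<(2k)^k\Bigl(\frac{N^{2k-1}}{m}+1\Bigr)N^k.
$$
\end{theorem}

For prime $m$ these estimates go back to~\cite{BG1}, and they extend the method
of Karatsuba~\cite{Kar1,Kar2}. The proof in~\cite{BG2} attaches a lattice to
each residue class, distinguishes two cases according to its successive minima,
and quotes Karatsuba's bound for the corresponding equation. We replace the
lattices by a spacing argument for fractions (Lemma~\ref{lem:spacing}) and
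count the solutions of the equation directly (Lemma~\ref{lem:equation}).
Theorems~3 and~4 of~\cite{BG2}, on double sums and the Brun--Titchmarsh
inequality, are deduced there from the bound for $J_{2k}([1,N])$. We have
nothing to add to those deductions.

The main simplification concerns the linear sum.

\begin{theorem}
\label{thm:linear}
Let $c>0$ and $N>m^c$. Then
$$
\max_{(a,m)=1}\Bigl|\sum_{n\le N}e_m(an^*)\Bigr|\ll_c
\Bigl(\frac{\log\log m}{\log m}\Bigr)^{1/2}N.
$$
\end{theorem}

This is~\cite[Theorem~5]{BG2}, with $(\log\log m)^{1/2}$ in place of
$(\log\log m)^{O(1)}$. For general $m$ we know of no earlier proof other than
the original one; see~\cite{Shen} for a recent application. Very short sums
were studied before by Korolev~\cite{Kor0}. For prime $m$ there are nontrivial
bounds for much smaller $N$, see~\cite{BG1}, and Korolev has refined them by
Karatsuba's method~\cite{Kor1,Kor2} (see~\cite{GS} for comments on this
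literature). Thus for prime moduli we make no claim to be the first to avoid
sum-product estimates. Our description of~\cite{Kor1,Kor2} rests on their
abstracts.

The difficulty in Theorem~\ref{thm:linear} is that the bilinear estimate coming
from Theorems~\ref{thm:energy} and~\ref{thm:primes} gives nothing when both
variables have size close to numbers of the form $m^{1/(2j)}$;
compare~\cite[Corollary~1]{BG2}. In~\cite{BG2} this is overcome by extracting
many prime factors from $n$. One case is then treated by Bourgain's multilinear
exponential sum bound for general moduli~\cite{B}, and three further cases by
double sums over primes and almost primes.

We extract a single prime, $n=pw$, and simply do not use those primes for which
$N/p$ is close to some $m^{1/(2j)}$. The primes given up have a bounded sum of
reciprocals, so this costs only a constant factor in the sieve bound for the
integers left without a factorization. The cofactor $w$ is never factored, and
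there are no cases to distinguish.

The weight with which $p$ is extracted is that of Ramar\'e's identity,
see~\cite[Section~17.3]{FI}. Korolev~\cite[Lemma~5]{Kor3} used the same
decomposition, with $p$ running over an interval and with the Weil bound as
input, for Kloosterman sums of length greater than $m^{1/2}$.

\section{Lemmas}

Let $E_{2k}(A)$ count the solutions of the equation
\begin{equation}
\label{eq:equation}
\frac1{x_1}+\ldots+\frac1{x_k}=\frac1{x_{k+1}}+\ldots+\frac1{x_{2k}},
\qquad x_i\in A.
\end{equation}
Our first lemma passes from the congruence to the equation. From the argument
of~\cite{BG2} it keeps the divisibility of a determinant by $m$ and the use of
the Cauchy--Schwarz inequality.

\begin{lemma}
\label{lem:spacing}
For every set of integers $A\subset[1,N]$,
$$
J_{2k}(A)\le\Bigl(\frac{kN^{2k-1}}{m}+1\Bigr)E_{2k}(A).
$$
\end{lemma}

\begin{proof}
To a tuple $(x_1,\ldots,x_k)\in A^k$ with
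$x_1^*+\ldots+x_k^*\equiv\lambda\pmod m$ attach the positive integers
$$
u=x_1\cdots x_k,\qquad v=u\Bigl(\frac1{x_1}+\ldots+\frac1{x_k}\Bigr).
$$
They satisfy
$$
v\equiv\lambda u\pmod m,\qquad v\le kN^{k-1},\qquad 0<\frac uv\le\frac Nk.
$$
If $u',v'$ come from another tuple with the same $\lambda$, then $m$ divides
$uv'-u'v$. So either $u/v=u'/v'$ or
$$
\Bigl|\frac uv-\frac{u'}{v'}\Bigr|\ge\frac m{vv'}\ge\frac m{k^2N^{2k-2}}.
$$
Hence, for a given $\lambda$, the fraction $u/v$ takes at most
$R=kN^{2k-1}/m+1$ values. Let $r(\lambda,t)$ be the number of tuples with
residue $\lambda$ and with $u/v=t$. The Cauchy--Schwarz inequality gives
\[
J_{2k}(A)=\sum_\lambda\Bigl(\sum_t r(\lambda,t)\Bigr)^2
\le R\sum_{\lambda,t}r(\lambda,t)^2\le R\,E_{2k}(A).\qedhere
\]
\end{proof}

Clearing denominators in~\eqref{eq:equation} shows that each $x_i$ divides the
product of the other variables. Consequently
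\begin{equation}
\label{eq:squarefull}
p\mid x_1\cdots x_{2k}\quad\Longrightarrow\quad p^2\mid x_1\cdots x_{2k}.
\end{equation}
This observation is Karatsuba's, and so is the next lemma, apart from the
constants and the way of counting.

\begin{lemma}
\label{lem:equation}
We have $E_{2k}([1,N])\le 3^{4k^3}(1+\log N)^{k(2k+1)}N^k$.
\end{lemma}

\begin{proof}
Take a solution, write each $x_i$ as a product of primes, and give each of
these factors the label $i$. By~\eqref{eq:squarefull}, the occurrences of any
one prime can be divided into groups of two or three. The labels of a group
form a multiset $\sigma$ of elements of $\{1,\ldots,2k\}$, of size
$|\sigma|\in\{2,3\}$. For each such $\sigma$, let $d_\sigma$ be the product of
the primes of the groups labelled $\sigma$, one factor for each group. If
$\sigma(i)$ is the multiplicity of $i$ in $\sigma$, then
$$
x_i=\prod_\sigma d_\sigma^{\sigma(i)},\qquad 1\le d_\sigma\le N,\qquad
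\prod_\sigma d_\sigma^{|\sigma|/2}=(x_1\cdots x_{2k})^{1/2}\le N^k.
$$
Thus the numbers $d_\sigma$ determine the solution, and
$N^k\prod_\sigma d_\sigma^{-|\sigma|/2}\ge1$. Summing this weight over all
choices of $d_\sigma\le N$, we obtain
$$
E_{2k}([1,N])\le N^k\prod_\sigma\,\sum_{d\le N}d^{-|\sigma|/2}.
$$
There are $k(2k+1)$ factors with $|\sigma|=2$, each at most $1+\log N$, and
$\binom{2k+2}{3}\le 4k^3$ factors with $|\sigma|=3$, each at most $3$.
\end{proof}

The remaining two lemmas are standard, and we include their proofs for
completeness. The first is the application of H\"older's inequality that
underlies Karatsuba's method; it is also used in~\cite{BG1,BG2}.

\begin{lemma}
\label{lem:holder}
Let $A\subset[1,X]$ and $B\subset[1,Y]$ be sets of integers, let $(a,m)=1$, and
let
$$
S=\sum_{x\in A}\sum_{y\in B}\alpha(x)\beta(y)e_m(ax^*y^*),
\qquad |\alpha(x)|,\,|\beta(y)|\le1.
$$
Then
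$$
\Bigl(\frac{|S|}{XY}\Bigr)^{2kl}\le
m\,\frac{J_{2k}(A)}{X^{2k}}\,\frac{J_{2l}(B)}{Y^{2l}}.
$$
\end{lemma}

\begin{proof}
Let $\nu(\lambda)$ count the tuples in $B^l$ with
$y_1^*+\ldots+y_l^*\equiv\lambda\pmod m$. For suitable $\theta(x)$ of modulus
one, and with $T(\lambda)=\sum_{x\in A}\theta(x)e_m(a\lambda x^*)$, H\"older's
inequality gives
$$
|S|^l\le X^{l-1}\sum_{x\in A}\theta(x)
\Bigl(\sum_{y\in B}\beta(y)e_m(ax^*y^*)\Bigr)^l
\le X^{l-1}\sum_{\lambda=1}^m\nu(\lambda)|T(\lambda)|.
$$
A second application gives
$$
|S|^{2kl}\le X^{2k(l-1)}\Bigl(\sum_\lambda\nu(\lambda)\Bigr)^{2k-2}
\Bigl(\sum_\lambda\nu(\lambda)^2\Bigr)
\Bigl(\sum_\lambda|T(\lambda)|^{2k}\Bigr).
$$
The first sum is at most $Y^l$, the second equals $J_{2l}(B)$, and the third is
at most $mJ_{2k}(A)$ by orthogonality.
\end{proof}

The second is an upper bound sieve, a special case of a familiar inequality for
multiplicative functions~\cite[Section~III.3.5]{Ten}.

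\begin{lemma}
\label{lem:sieve}
Let $N\ge2$ and $\cQ\subset\cP$, and let $\cE$ be the set of positive integers
$n\le N$ with no prime factor in $\cQ$. Then, with an absolute implied constant,
$$
|\cE|\ll\frac N{\log N}\prod_{p\le N,\ p\notin\cQ}\Bigl(1-\frac1p\Bigr)^{-1}.
$$
\end{lemma}

\begin{proof}
Every divisor of an element of $\cE$ lies in $\cE$. Using
$\sum_{n\le N}\log(N/n)\le N$, the identity $\log n=\sum_{db=n}\Lambda(b)$ and
Chebyshev's bound $\sum_{b\le t}\Lambda(b)\ll t$, we get
$$
|\cE|\log N\le N+\sum_{n\in\cE}\log n
\le N+\sum_{d\in\cE}\sum_{b\le N/d}\Lambda(b)\ll N\sum_{d\in\cE}\frac1d.
$$
The last sum does not exceed the stated product.
\end{proof}

\section{Proof of Theorems~\ref{thm:energy} and~\ref{thm:primes}}

Theorem~\ref{thm:energy} is the combination of Lemmas~\ref{lem:spacing}
and~\ref{lem:equation}.

For Theorem~\ref{thm:primes}, let $A=[1,N]\cap\cP$ and $s=|A|$, so that
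$s\le 2N/3$. By~\eqref{eq:squarefull}, a solution of~\eqref{eq:equation}
involves at most $k$ distinct primes. Hence $E_{2k}(A)\le\binom sk k^{2k}$ if
$s\ge k$, while $E_{2k}(A)\le s^{2k}\le s^kk^k$ if $s<k$. Either way
$E_{2k}(A)\le s^kk^{2k}/k!$. By Stirling's inequality
$k!\ge\sqrt{2\pi k}\,(k/e)^k$,
$$
kE_{2k}(A)\le\Bigl(\frac k{2\pi}\Bigr)^{1/2}\Bigl(\frac e3\Bigr)^k(2k)^kN^k
<(2k)^kN^k,
$$
because $(3/e)^{2k}>(6/5)^k>k/5$. Now apply Lemma~\ref{lem:spacing}. \qed

\section{Proof of Theorem~\ref{thm:linear}}

From now on $L=\log m$ and $(a,m)=1$.

\subsection{Double Kloosterman sums with one prime variable}

In the following estimate all of the saving comes from the long variable $w$.
The short variable needs a high moment, and we take it to be prime because the
constant in Theorem~\ref{thm:primes} grows slowly.

\begin{corollary}
\label{cor:double}
Let $K$ be a positive integer. Suppose that $W,P\ge2$ and $0<H\le L/2$ satisfy
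$m^{1/(2K)}\le W\le m$, $P\le m^{1/2}$ and
\begin{equation}
\label{eq:gap}
\Bigl|\log W-\frac L{2j}\Bigr|\ge H,\qquad j=1,\ldots,K.
\end{equation}
Then, whenever $|\alpha(w)|,|\beta(p)|\le1$,
$$
\sum_{w\le W}\sum_{p\le P}\alpha(w)\beta(p)e_m(aw^*p^*)
\ll_K L^{2K}P^{-H/(2KL)}\,WP.
$$
\end{corollary}

\begin{proof}
Call the sum $S$, and choose $k,l$ with
$$
W^{k-1}<m^{1/2}\le W^k,\qquad P^{l-1}<m^{1/2}\le P^l.
$$
Then $k\le K$ and $l\le L/\log P\le 2L$. By Lemma~\ref{lem:holder} and
Theorems~\ref{thm:energy} and~\ref{thm:primes},
$$
\Bigl(\frac{|S|}{WP}\Bigr)^{2kl}\ll_K L^{3k^2}(2l)^l
\Bigl(\frac{W^{k-1}}{m^{1/2}}+\frac{m^{1/2}}{W^k}\Bigr)
\Bigl(\frac{P^{l-1}}{m^{1/2}}+\frac{m^{1/2}}{P^l}\Bigr).
$$
The last factor is at most $2$. Condition~\eqref{eq:gap} with $j=k$ gives
$m^{1/2}/W^k\le e^{-H}$, and with $j=k-1$ it gives $W^{k-1}/m^{1/2}\le e^{-H}$.
(For $k=1$ the latter follows from $H\le L/2$.) Taking roots, we find
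\[
\frac{|S|}{WP}\ll_K L^{3k/(2l)}(4L)^{1/(2k)}e^{-H/(2kl)}
\ll L^{2K}P^{-H/(2KL)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Implied constants may now depend on $c$. We may assume that $c\le 1/2$ and that
$m$ is large in terms of $c$. It also suffices to treat $m^c<N\le m$. Indeed,
in a longer sum each complete period contributes the Ramanujan sum $\mu(m)$,
and the remaining sum either is in this range or has at most $m^{1/2}$ terms.

Put
$$
K=\lceil 1/c\rceil,\qquad H=4K(L\log L)^{1/2},
$$
so that our aim is the bound $O(NH/L)$. Let $\cQ$ be the set of primes $p$ with
$$
e^H<p\le N^{1/2},\qquad
\Bigl|\log\frac Np-\frac L{2j}\Bigr|\ge H\quad(j=1,\ldots,K).
$$
Primes dividing $m$ are allowed in $\cQ$.

We first count the set $\cE$ of $n\le N$ with no prime factor in $\cQ$. The
primes $p>e^H$ violating the condition for a given $j$ lie in an interval
$(t,te^{2H}]$ with $t\ge e^H$, and hence in $(t,t^3]$. The interval
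$(N^{1/2},N]$ is also contained in an interval $(t,t^3]$. So the primes
$p\le N$ outside $\cQ$ are covered by $[2,e^H]$ and $K+1$ intervals of this
form. By Mertens' estimate $\prod_{p\le t}(1-1/p)^{-1}\asymp\log t$, the first
range contributes $O(H)$ to the product in Lemma~\ref{lem:sieve}, and each of
the others contributes $O(1)$. Therefore
\begin{equation}
\label{eq:exceptional}
|\cE|\ll NH/L.
\end{equation}

Let $F(n)=e_m(an^*)$ if $(n,m)=1$ and $F(n)=0$ otherwise. Let $\omega(n)$ be the
number of distinct primes of $\cQ$ dividing $n$. Each $n\le N$ outside $\cE$
has exactly $\omega(n)\ge 1$ representations $n=pw$ with $p\in\cQ$. Moreover
$\omega(pw)=\omega(w)+1$ unless $p\mid w$, which happens for at most
$\sum_{p>e^H}N/p^2\ll N/L$ pairs $(p,w)$. Hence
\begin{equation}
\label{eq:ramare}
\sum_{n\le N}F(n)=\sum_{p\in\cQ}\,\sum_{w\le N/p}\frac{F(pw)}{\omega(w)+1}
+O\Bigl(|\cE|+\frac NL\Bigr).
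\end{equation}

It remains to separate the variables. Divide $\cQ$ into at most $L^2$ nonempty
blocks according to the value of $\lfloor L\log p\rfloor$. In a block $B$ with
largest prime $P$, replace the condition $w\le N/p$ by $w\le N/P$. As
$p\le P<pe^{1/L}$, this removes at most $N/(pL)+1$ terms for each $p$. By
Mertens' estimate the total error is at most
\begin{equation}
\label{eq:boundary}
\sum_{p\le N^{1/2}}\Bigl(\frac N{pL}+1\Bigr)\ll\frac{N\log L}L.
\end{equation}
Since $P\in\cQ$, the number $W=N/P$ satisfies~\eqref{eq:gap}. Also
$m^{1/(2K)}\le N^{1/2}\le W\le m$ and $P\le m^{1/2}$, and
$$
P^{-H/(2KL)}\le e^{-H^2/(2KL)}=L^{-8K}.
$$
Thus Corollary~\ref{cor:double}, with $\alpha(w)=1/(\omega(w)+1)$ and with
$\beta$ the indicator function of $B$, gives
$$
\sum_{p\in B}\,\sum_{w\le N/P}\frac{F(pw)}{\omega(w)+1}\ll NL^{-6K}\le NL^{-6}.
$$
Adding up the blocks and using \eqref{eq:exceptional}--\eqref{eq:boundary}, we
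obtain
$$
\sum_{n\le N}F(n)\ll\frac{NH}L+\frac{N\log L}L+\frac N{L^4}
\ll N\Bigl(\frac{\log L}L\Bigr)^{1/2},
$$
which proves Theorem~\ref{thm:linear}. \qed

\begin{remark}
For $m^c<N\le m$ the same proof gives two further statements.

First, $F(n)$ may be multiplied by any multiplicative function $f(n)$ with
$|f|\le1$, since $f(pw)=f(p)f(w)$ when $p\nmid w$.

Second, fix $0<\varepsilon\le c/2$ and suppose that
$|\log N-L/(2j)|\ge2\varepsilon L$ for $j=1,\ldots,K$. Take $H=\varepsilon L$,
and let $\cQ$ consist of all primes in $(L^{16K^2/\varepsilon},m^\varepsilon]$.
For $P\in\cQ$, the number $W=N/P$ still satisfies~\eqref{eq:gap}, and
$P^{-H/(2KL)}\le L^{-8K}$. Lemma~\ref{lem:sieve} now gives
$|\cE|\ll_{c,\varepsilon}N(\log L)/L$. So for these lengths the sum is
$O_{c,\varepsilon}(N\log\log m/\log m)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} J.~Bourgain, `The sum-product theorem in $\mathbb Z_q$ with $q$
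arbitrary', \emph{J. Anal. Math.} \textbf{106} (2008), 1--93.

\bibitem{BG1} J.~Bourgain and M.~Z.~Garaev, `Sumsets of reciprocals in prime
fields and multilinear Kloosterman sums', \emph{Izv. Math.} \textbf{78} (2014),
656--707; arXiv:1211.4184.

\bibitem{BG2} J.~Bourgain and M.~Z.~Garaev, `Kloosterman sums in residue rings',
\emph{Acta Arith.} \textbf{164} (2014), 43--64; arXiv:1309.1124.

\bibitem{FI} J.~Friedlander and H.~Iwaniec, \emph{Opera de Cribro}, Amer. Math.
Soc., Providence, RI, 2010.

\bibitem{GS} M.~Z.~Garaev and I.~E.~Shparlinski, `On the distribution of modular
inverses from short intervals', \emph{Mathematika} \textbf{69} (2023), no.~4;
arXiv:2304.07953.

\bibitem{Kar1} A.~A.~Karatsuba, `Fractional parts of functions of a special
form', \emph{Izv. Math.} \textbf{59} (1995), 721--740.

\bibitem{Kar2} A.~A.~Karatsuba, `Analogues of Kloosterman sums',
\emph{Izv. Math.} \textbf{59} (1995), 971--981.

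\bibitem{Kor0} M.~A.~Korolev, `Incomplete Kloosterman sums and their
applications', \emph{Izv. Math.} \textbf{64} (2000), 1129--1152.

\bibitem{Kor1} M.~A.~Korolev, `Karatsuba's method for estimating Kloosterman
sums', \emph{Sb. Math.} \textbf{207} (2016), 1142--1158.

\bibitem{Kor2} M.~A.~Korolev, `On short Kloosterman sums modulo a prime',
\emph{Math. Notes} \textbf{100} (2016), 820--827.

\bibitem{Kor3} M.~A.~Korolev, `On Kloosterman sums with multiplicative
coefficients', arXiv:1610.09171.

\bibitem{Shen} Q.~Shen, `A problem of D.~H.~Lehmer in short intervals.~II',
arXiv:2607.06575.

\bibitem{Ten} G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic
Number Theory}, Cambridge Univ. Press, Cambridge, 1995.

\end{thebibliography}

\end{document}
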